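\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}

\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}

\title{Three Postulates that Characterize\\ the Recursive Measure of Voting Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abizadeh and Vetta proved that their Recursive Measure of voting power satisfies the iso-invariance, dummy, dominance, donation, minimum-power bloc, and quarrel postulates. We strengthen this theorem to the point where its converse holds. We formulate three independent postulates, which together imply the six, and prove that an efficacy measure satisfies them if and only if it is the Recursive Measure. Neither a recursion, nor a random walk, nor additivity across games is assumed. We also make the donation, bloc, and quarrel inequalities strict, by a margin that is best possible for donations, and show that the three postulates extend the measure uniquely to games with arbitrary ballots and outcomes.
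\end{abstract}

\section{Introduction}\label{sec:intro}

Postulates play two roles in the theory of voting power. They may characterize a measure, as in the work of \citet{Dub75} and \citet{DubS79} on the Shapley-Shubik index and the Penrose-Banzhaf measure ($PB$). Or they may be tests that any acceptable measure should pass, as in \citet{FelM98}. The two roles are usually filled by different postulates. The classical characterizations rest on an additivity axiom whose relevance to voting is disputed. The usual tests are mostly inequalities, such as the requirement that receiving a vote do no harm, and many measures pass them.

\citet{AbiV21} use postulates in the second role. Their Recursive Measure ($RM$), whose conceptual basis is set out by \citet{Abi22}, gives a voter partial credit for an overdetermined outcome. When a majority vote is carried 3-0, for instance, nobody is decisive and $PB$ scores each voter $0$, whereas $RM$ scores each $\frac23$. The score is found by letting supporters of the outcome defect one at a time and averaging, at each step, over the defections that preserve the outcome. Abizadeh and Vetta's main result is that a priori $RM$ satisfies six sets of postulates: {\em iso-invariance}, {\em dummy}, {\em dominance}, {\em donation}, {\em minimum-power bloc}, and {\em quarrel}. They later developed the theory of quarrels \citep{AbiV22a} and added five postulates about blockers \citep{AbiV22b}. The journal version of their paper \citep{AbiV24} motivates $RM$ by an axiomatic characterization, and retains the six postulates as a separate test.%
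\footnote{We work from the 2021 version, and know the journal version only through its abstract. We claim no priority for the fact that $RM$ can be axiomatized. Our claim is that strengthened forms of the test postulates are themselves a characterization.}

The six postulates do not single out $RM$ (Theorem~\ref{thm:independence} below). In this paper we show that $RM$ satisfies stronger postulates that do. There are three. The {\em replication} postulate strengthens iso-invariance: replacing all players by delegations of equal size changes nobody's efficacy. The {\em conservation} postulate strengthens the requirement that dummies have no power: if, for example, every minimal set of votes sufficient for the outcome includes exactly one member of some group, then the efficacies in that group sum to one. The {\em indispensability} postulate is a common strengthening of the comparisons behind dominance, donation, blocs, and quarrels: a player is at least as efficacious if there is no new way of doing without it and if, however support erodes, it becomes decisive at least as soon.

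Our main result, Theorem~\ref{thm:main}, is that {\em $RM$ is the only efficacy measure satisfying these three postulates}. The competing measures may assign arbitrary real scores to the divisions of a game. The recursion that defines $RM$, including its use of the arithmetic mean, is thus a consequence of the postulates. Along the way we quantify the original inequalities. If the rules of an $n$-player game change in a player's favour, its a priori power rises by at least $1+\frac1n$ times the probability that the change alters the outcome, and this constant is optimal for every $n\ge2$ (Theorem~\ref{thm:margin}). Finally, the postulates determine a unique extension of $RM$ to games with abstention, with many outcomes, or without monotonicity (Theorem~\ref{thm:general}).

Our model for the main result is the theorem of \citet{You85}, who replaced additivity by a monotonicity axiom in the characterization of the Shapley value. One step of our proof, Lemma~\ref{lem:limit}, adapts his induction, which strips a game down until symmetry settles what remains. Invariance under replication is a familiar condition in social choice with variable electorates \citep[e.g.][]{Smi73}. We also use a description of $RM$ by random orders, which makes it an instance of the random priority rule for dichotomous preferences \citep{BMS05,ABM17}. \citet{Bas25} characterizes random priority in object assignment by an axiom on the probabilities of entire assignments. Our postulates concern only the scores of individual players, and this is the main difficulty in the proof. We meet it by adding auxiliary players whose scores reveal the weight that an unknown measure gives to each minimal sufficient set.

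\section{The Voting Model}\label{sec:model}

This section recalls simple voting games and efficacy measures, and then introduces the families of sets in terms of which the postulates will be stated. We write $A+k$ for $A\cup\{k\}$ and $A-k$ for $A\setminus\{k\}$.

\subsection{Simple Voting Games and Efficacy Measures}

A {\em simple voting game} $\G$ consists of a finite set $N$ of $n$ players and a family $\W$ of subsets of $N$ that is closed under supersets, contains $N$, and omits $\emptyset$. In the {\em division} $\bS=(S,N\setminus S)$ the members of $S$ vote {\sc yes} and the others vote {\sc no}. The outcome is {\sc yes} exactly when $S\in\W$. A player is {\em successful} in $\bS$ if it votes for the outcome, and {\em decisive} if changing its vote alone would change the outcome. A {\em dummy} is decisive in no division. We write $\{q;w_1,\dots,w_n\}$ for the weighted game with quota $q$. A pair $(\G,\bS)$ is a {\em situation}.

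An {\em efficacy measure} gives each player $i$, in each situation, a real {\em score} $\beta_i(\bS)$, which may depend on $\G$ in any way. Under a probability distribution $\bP$ on divisions, the power of $i$ is
\[
\Psi_i=\sum_{\bS}\beta_i(\bS)\,\bP(\bS).
\]
A priori power is the case of uniform $\bP$. The scores are the values of $\Psi_i$ at point masses, so we identify a measure with its scores. When two games or situations are compared, a hat marks everything belonging to the second.

\subsection{Dispensable Sets}

A set $A\subseteq N$ is {\em dispensable} in a situation if the outcome stays the same however the members of $A$ vote, the other votes being fixed. The family of dispensable sets is
\[
\Delta=\{A\subseteq N: S\setminus A\in\W\}\ \text{ if } S\in\W,\qquad
\Delta=\{A\subseteq N: S\cup A\notin\W\}\ \text{ if } S\notin\W .
\]
The complement of a dispensable set is {\em sufficient}. We say that $i$ is {\em decisive after $A$} if $A\in\Delta$ but $A+i\notin\Delta$. This means that the outcome survives the defection of $A$, and then hangs on the vote of $i$.

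The family $\Delta$ is a {\em complex}, that is, a nonempty finite family of finite sets closed under taking subsets. Every complex $\Delta$ occurs. To see this, take a finite set $N$ strictly containing $\bigcup\Delta$, put $\W=\{N\setminus A:A\in\Delta\}$, and let everyone vote {\sc yes}.

\section{The Recursive Measure}\label{sec:RM}

\subsection{The Recursive Formulation}

A {\em loyal child} of $\bS$ is a division with the same outcome obtained by reversing the vote of one successful player. Let $LC(\bS)$ be the set of loyal children. We reserve the letter $\alpha$ for the scores of $RM$, which \citet{AbiV21} define by
\[
\alpha_i(\bS)=
\begin{cases}
1&\text{if $i$ is decisive in $\bS$,}\\
0&\text{if $i$ is unsuccessful in $\bS$,}\\
\frac{1}{|LC(\bS)|}\sum_{\mathbb{T}\in LC(\bS)}\alpha_i(\mathbb{T})&\text{otherwise.}
\end{cases}
\]
We write $RM_i$ for power under a general $\bP$ and $RM'_i$ for a priori power. The a priori Penrose-Banzhaf power $PB_i$ is the fraction of divisions in which $i$ is decisive.

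\subsection{Random Orders}

The recursion can be read as a random walk through loyal children. To compare games, it is convenient to drive all these walks by one source of randomness. Given a complex $\Delta$ and an order of the players, start with $A=\emptyset$ and examine the players in turn. Player $k$ is {\em accepted}, and added to $A$, if $A+k\in\Delta$. Otherwise it is {\em rejected}. This {\em greedy procedure} ends at a maximal set of $\Delta$, so the rejected players form a minimal sufficient set.

\begin{lemma}\label{lem:greedy}
The score $\alpha_i(\bS)$ is the probability that the greedy procedure rejects $i$ when the order is uniformly random.
\end{lemma}

All proofs are in the Appendix. As an example, take the unanimous {\sc yes}-division of $\{8;5,4,3,2\}$. The minimal sufficient sets $\{1,2\}$, $\{1,3\}$, $\{2,3,4\}$ arise with probabilities $\frac38,\frac38,\frac14$. The four scores are therefore $\frac34,\frac58,\frac58,\frac14$.

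\section{The Replication Postulate}\label{sec:rep}

Iso-invariance says that the names of the players are irrelevant. Our first postulate adds that the scale of the voting body is irrelevant too.

Take a situation $(\G,\bS)$ with outcome $o$, an integer $m\ge1$, and a map $p:\hat N\to N$ under which every player has exactly $m$ preimages, called its {\em delegates}. In the game $\hat\G$ on $\hat N$, a delegation counts as voting for $o$ when all its members do, and as voting against $o$ otherwise. The rule $\G$ is then applied to the delegations. In the division $\hat\bS$, each delegate $d$ votes as $p(d)$ does in $\bS$. We call $(\hat\G,\hat\bS)$ a {\em replica} of $(\G,\bS)$. Its dispensable sets are
\begin{equation}\label{eq:replica}
\hat\Delta=\{A\subseteq\hat N: p(A)\in\Delta\}.
\end{equation}
An efficacy measure satisfies the {\em replication postulate} if:
\begin{enumerate}[leftmargin=4em]
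\item[{\sc (rep)}] In every replica, $\hat\beta_d(\hat\bS)=\beta_{p(d)}(\bS)$ for every delegate $d$.
\end{enumerate}

The case $m=1$ is iso-invariance, division by division. For larger $m$, a delegate's support is needed exactly when the original player's was, and no delegation is more exposed to defection than another. The score is inherited rather than divided because efficacy is not a share of a fixed total: each delegate of a decisive player is itself decisive.

\begin{theorem}\label{thm:rep}
$RM$ satisfies the replication postulate.
\end{theorem}

\section{The Conservation Postulate}\label{sec:con}

On a common account of causation, a vote contributes to an outcome by belonging to a minimal set of votes sufficient for it \citep{Wri85,BraH09}. In an overdetermined division there are several such sets. Our second postulate does not say how to weigh them. It asks only that the scores respect a count on which they all agree. An efficacy measure satisfies the {\em conservation postulate} if:
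\begin{enumerate}[leftmargin=4em]
\item[{\sc (con)}] Whenever $X,Y\subseteq N$ are disjoint and $|M\cap X|-|M\cap Y|=q$ for every minimal sufficient set $M$ of $(\G,\bS)$, we have $\sum_{k\in X}\beta_k(\bS)-\sum_{k\in Y}\beta_k(\bS)=q$.
\end{enumerate}

Taking $X=\{i\}$ and $Y=\emptyset$ shows that dummies and unsuccessful players score $0$, and that decisive players score $1$. So {\sc (con)} implies that dummies have no power. In a 3-0 majority vote any two votes suffice and no fewer, so the scores must total $2$. In the example of Section~\ref{sec:RM}, the postulate requires $\beta_1+\beta_4=1$ and $\beta_2+\beta_3-\beta_4=1$.

\begin{theorem}\label{thm:con}
$RM$ satisfies the conservation postulate.
\end{theorem}

\section{The Indispensability Postulate}\label{sec:ind}

\subsection{The Postulate}

Let $i$ be a player in two situations, with complexes $\Delta$ and $\hat\Delta$. The games, player sets, and divisions may all differ. We say that $i$ is {\em at least as indispensable} in the second, and write $\Delta\preceq_i\hat\Delta$, if:
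\begin{enumerate}[leftmargin=4em]
\item[(a)] every set of $\hat\Delta$ that contains $i$ belongs to $\Delta$; and
\item[(b)] for all distinct $k_1,\dots,k_r$, where $r\ge0$, if $i$ is decisive after $\{k_1,\dots,k_r\}$ in $\Delta$, then $i$ is decisive after $\{k_1,\dots,k_s\}$ in $\hat\Delta$ for some $0\le s\le r$.
\end{enumerate}
This relation is reflexive and transitive. An efficacy measure satisfies the {\em indispensability postulate} if:
\begin{enumerate}[leftmargin=4em]
\item[{\sc (ind)}] $\hat\beta_i(\hat\bS)\ge\beta_i(\bS)$ whenever $\Delta\preceq_i\hat\Delta$.
\end{enumerate}

Condition (a) says that the second situation offers no new way to do without $i$. Condition (b) says that any sequence of defections that used to make $i$ decisive still does so, and no later. It disregards what happens further along the sequence, on the ground that a decisive player is already fully efficacious.

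To see the postulates working together, compare the unanimous {\sc yes}-divisions of $\{2;1,1,1\}$ and $\{2;2,1,1\}$. In both, player 1 is dispensable at first and becomes decisive as soon as either other player defects. So {\sc (ind)} gives player 1 the same score in both. In the first game that score is $\frac23$, by {\sc (rep)} and {\sc (con)}. Then {\sc (con)} forces the scores $\frac23,\frac13,\frac13$ in the second.

\begin{theorem}\label{thm:ind}
$RM$ satisfies the indispensability postulate.
\end{theorem}

\subsection{Dominance, Donation, Blocs, and Quarrels}

Let $\G$ and $\hat\G$ have the same players. We say that $\hat\G$ {\em favours} $i$ over $\G$ if $i$ is successful under $\hat\G$ in every division in which it is successful under $\G$. In all those divisions $\Delta\preceq_i\hat\Delta$, so {\sc (ind)} applies. The four comparisons studied by \citet{AbiV21} all have this form.

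A {\em partial donation} from $j$ to $i$ changes outcomes only where $i$ and $j$ disagree, and only to the outcome that $i$ votes for. A {\em full donation} counts $j$ as voting with $i$. A {\em bloc} $I$ with leader $i\in I$ is formed when all its other members donate fully to $i$ and, being now dummies, are deleted. Each of these donations favours $i$. A {\em quarrel} between $i$ and $j$ leaves outcomes unchanged where they disagree. Where they agree, they now prevail exactly when one of them would have prevailed with the other opposed. The original game favours both players over the new one.%
\footnote{A quarrel can produce a game with a constant outcome, in which all scores are $0$. The proofs of Lemma~\ref{lem:greedy} and Theorems~\ref{thm:ind} and~\ref{thm:margin} cover this case.}
Finally, $j$ {\em weakly dominates} $i$ if $S+i\in\W$ implies $S+j\in\W$ whenever $i,j\notin S$, and {\em strictly dominates} $i$ if in addition the converse fails. In either case the game with $i$ and $j$ interchanged favours $i$.

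\begin{theorem}\label{thm:margin}
Suppose $\hat\G$ favours $i$ over $\G$, and let $\mathcal C$ be the set of divisions on which their outcomes differ. Then $\widehat{RM}_i-RM_i\ge\bP(\mathcal C)$ for every distribution $\bP$. For a priori power,
\[
\widehat{RM}'_i-RM'_i\ \ge\ \Big(1+\frac1n\Big)\frac{|\mathcal C|}{2^n}\ =\ \frac{n+1}{2n}\,\big(\widehat{PB}_i-PB_i\big).
\]
For every $n\ge2$, equality holds for some partial donation with $\mathcal C\neq\emptyset$.
\end{theorem}

We recover the theorem of Abizadeh and Vetta in a sharper form.%
\footnote{Their appendix already proves the weak donation and quarrel inequalities division by division, using a separate induction for each. The common generalization and the margins are what we add.}

\begin{corollary}\label{cor:six}
$RM$ is iso-invariant, $RM'$ vanishes exactly for dummies, and adding a dummy does not affect $RM'$. Moreover:
\begin{enumerate}[label=(\roman*)]
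\item Under every $\bP$, a donation raises the recipient's power, and a quarrel lowers each quarreller's power, by at least the probability that the outcome is altered.
\item The a priori power of a bloc $I$ is at least $RM'_i$ for every $i\in I$, and strictly greater unless all members of $I-i$ are dummies. The same holds, with $I=\{i,j\}$, for the recipient of a full donation between $i$ and $j$.
\item If $j$ weakly dominates $i$, then $RM'_j-RM'_i\ge\frac{n+1}{2n}(PB_j-PB_i)\ge0$. The last inequality is strict if the dominance is strict.
\end{enumerate}
\end{corollary}

\section{The Characterization}\label{sec:char}

\subsection{Uniqueness}

We now come to the converse.

\begin{theorem}\label{thm:main}
An efficacy measure on simple voting games satisfies the replication, conservation, and indispensability postulates if and only if it is $RM$.
\end{theorem}

Here is the plan of the proof. We replicate a situation $m$ times and add a bounded number of new players, called probes. For each maximal dispensable set $F$ there is a probe whose score records the weight given to $F$. The remaining probes are arranged so that, by {\sc (ind)}, this weight depends only on the dispensable sets with at most one member outside $F$. An induction then shows that, as $m\to\infty$, the weights tend to the probabilities of the greedy procedure. Finally, we trap the score of an original player between two expressions in these weights that have the same limit.

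\subsection{Independence}

No postulate can be dropped, and indispensability cannot be replaced by the six original postulates.

\begin{theorem}\label{thm:independence}
For each of the three postulates, some iso-invariant efficacy measure violates it and satisfies the other two. The measure violating {\sc (ind)} can be chosen to satisfy all six postulates of \citet{AbiV21} and to differ from $RM$ a priori.
\end{theorem}

\subsection{General Voting Games}

In a {\em general voting game} each player has a finite set of ballots, and an arbitrary function maps profiles of ballots to outcomes. This covers abstention, elections with many candidates, and non-monotonic rules. A situation is now a game together with a profile. The verbal definition of a dispensable set, and hence {\sc (con)} and {\sc (ind)}, carry over unchanged. In {\sc (rep)}, we take a replica to be any situation on $\hat N$ whose dispensable sets are given by \eqref{eq:replica}.

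\begin{theorem}\label{thm:general}
Exactly one efficacy measure on general voting games satisfies the three postulates. Its scores are the rejection probabilities of the greedy procedure under a uniformly random order, and it agrees with $RM$ on simple voting games.
\end{theorem}

\section{Conclusion}

The postulates used to test $RM$ can be strengthened into three that $RM$ still satisfies and that no other efficacy measure does. For this measure, then, the two roles of postulates can be played by one list. The characterization concerns division scores, or equivalently power under all distributions; it is not stated in terms of a priori power alone. One natural question remains open. Theorem~\ref{thm:independence} shows that replication cannot be weakened to iso-invariance. We do not know whether it can be replaced by iso-invariance together with invariance of the scores under the addition of dummies.

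\section*{Appendix}

\subsection*{Proofs for Section 3}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $g_i(\bS)$ be the probability that $i$ is rejected. A decisive player belongs to no dispensable set and is always rejected. An unsuccessful player can be added to any dispensable set and is always accepted. Neither kind of player affects the treatment of the others. So $g_i=\alpha_i$ in the first two cases of the recursion.

In the third case, $i$ belongs to the set $K$ of successful players who are not decisive. The loyal children are the divisions $\bS^k$, $k\in K$, in which $k$ has reversed its vote. The first member $k$ of $K$ in the order is uniformly distributed, and it is accepted. Given $k$, the order of $K-k$ is uniform. A set $A\subseteq K-k$ is dispensable in $\bS^k$ exactly when $A+k$ is dispensable in $\bS$, and every player outside $K-k$ is decisive or unsuccessful in $\bS^k$. Hence the conditional probability of rejecting $i$ is $g_i(\bS^k)$, including when $k=i$. So $g$ and $\alpha$ obey the same recursion, and they agree by induction on the number of successful players.
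\end{proof}

\subsection*{Proofs for Sections 4 and 5}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Order $\hat N$ uniformly at random, and order $N$ by the first appearances of the delegations. Since the delegations have equal size, this order of $N$ is uniform. By \eqref{eq:replica}, if the first member of a delegation is accepted, then so are all later members. If it is rejected, then so are all later members, because the accepted set only grows. By induction along the order, the first member is accepted exactly when the original player is accepted in $\Delta$. Now apply Lemma~\ref{lem:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
The set $M$ of rejected players is minimal sufficient. Take expectations in $|M\cap X|-|M\cap Y|=q$.
\end{proof}

\subsection*{Proofs for Section 6}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $\Delta\preceq_i\hat\Delta$. Run both greedy procedures on the same order of $N\cup\hat N$. A player absent from a situation is rejected there, with no effect on the others. We claim that if $i$ is rejected in $\Delta$, then it is rejected in $\hat\Delta$. The theorem then follows from Lemma~\ref{lem:greedy}.

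Suppose instead that $i$ is rejected in $\Delta$ and accepted in $\hat\Delta$. Let $k$ be the first player on whom the runs disagree, and let $A$ be the set accepted by both before $k$. Then $A+i\in\hat\Delta$. If $k$ were accepted in $\hat\Delta$, then $A+k+i$ would lie in $\hat\Delta$, and hence in $\Delta$ by (a), so both runs would accept $k$. Thus $k$ is accepted only in $\Delta$. In particular $k$ precedes $i$, and $A+k\notin\hat\Delta$.

Apply (b) to the sequence of players accepted in $\Delta$ before $i$. It yields an initial segment after which $i$ is decisive in $\hat\Delta$. This segment lies in $\hat\Delta$, so it stops before $k$ and is contained in $A$. That contradicts $A+i\in\hat\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:margin}]
We first show that $\hat\alpha_i(\bS)\ge\alpha_i(\bS)$ for every $\bS$. This is clear if $i$ is unsuccessful under $\G$. Otherwise $i$ is successful in both games, and the definition of favouring gives
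\begin{equation}\label{eq:favour}
A\in\Delta\Rightarrow A\in\hat\Delta\quad(i\notin A),\qquad\qquad
A\in\hat\Delta\Rightarrow A\in\Delta\quad(i\in A).
\end{equation}
So (a) holds, (b) holds with $s=r$, and Theorem~\ref{thm:ind} applies.

Now let $\bS\in\mathcal C$, and let $\bS'$ be $\bS$ with the vote of $i$ reversed. In $\bS$, player $i$ is unsuccessful under $\G$ and successful under $\hat\G$. By monotonicity, $i$ is successful in $\bS'$ under $\G$, and therefore also under $\hat\G$. Thus $\bS'\notin\mathcal C$, and $i$ is decisive in both divisions under $\hat\G$ and in neither under $\G$. The score of $i$ rises by $1$ at $\bS$. It rises by at least $\frac1n$ at $\bS'$, because under $\G$ player $i$ is accepted there whenever it comes first. The pairs $\{\bS,\bS'\}$ are disjoint, which gives both lower bounds. Outside these pairs the decisiveness of $i$ is unchanged, so $\widehat{PB}_i-PB_i=2|\mathcal C|/2^n$.

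For equality, let $\W=\{S:|S|\ge2\}$ and $\hat\W=\W\cup\{\{i\}\}$. This is a partial donation to $i$ from any other player, and $|\mathcal C|=1$. The score of $i$ rises from $0$ to $1$ at $S=\{i\}$, and from $1-\frac1n$ to $1$ at $S=\emptyset$. For $k\ne i$, it is $1$ in both games at $S=\{k\}$ and $S=\{i,k\}$. It is $0$ in both games at winning sets without $i$. A set of size at least $3$ containing $i$ has the same loyal children in both games, so the scores agree there by induction. The total gain is $(1+\frac1n)2^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
Iso-invariance is Theorem~\ref{thm:rep} with $m=1$. A dummy is always accepted and has no effect on the treatment of other players. A non-dummy has score $1$ in some division. This gives the dummy postulates. Part (i) is immediate from Theorem~\ref{thm:margin}.

For (ii), the bloc game is the same, up to renaming, whichever member leads, and deleting dummies does not affect a priori power. So let $i$ lead, and apply Theorem~\ref{thm:margin} before the deletion. If $\mathcal C=\emptyset$, then the members of $I-i$ were dummies already.

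For (iii), let $\hat\G$ be $\G$ with $i$ and $j$ interchanged. Then $\widehat{RM}'_i=RM'_j$ and $\widehat{PB}_i=PB_j$, and $\mathcal C\ne\emptyset$ if the dominance is strict.
\end{proof}

\subsection*{Proofs for Section 7}

Until the end of the proof of Theorem~\ref{thm:main}, let $\beta$ be any efficacy measure satisfying the three postulates. Since $\Delta\preceq_i\Delta$, the score of $i$ depends only on $i$ and on the complex of the situation. Every complex occurs, with any desired extra players, so for every complex $\Delta$ and every $i$ we may define
\[
u_i(\Delta)=1-\beta_i .
\]
By {\sc (rep)} with $m=1$, the function $u$ is invariant under renaming players. We must show that $u_i(\Delta)$ is the probability that the greedy procedure accepts $i$. We write $\langle Z_1,\dots,Z_r\rangle$ for the complex of all subsets of the {\em generators} $Z_1,\dots,Z_r$.

\begin{alemma}\label{lem:rules}
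The function $u$ has the following properties.
\begin{enumerate}[label=\textup{(U\arabic*)},leftmargin=3.5em]
\item $u_i(\Delta)\ge0$.
\item If $X,Y$ are disjoint and $|Z\cap X|-|Z\cap Y|=q$ for every generator $Z$ of $\Delta$, then $\sum_{k\in X}u_k(\Delta)-\sum_{k\in Y}u_k(\Delta)=q$.
\item Suppose $\Delta$ and $\Gamma$ have the same sets containing $i$. Suppose also that $A+k\in\Delta$ implies $A+k\in\Gamma$ whenever $A+i\in\Delta$ and $i\notin A+k$. Then $u_i(\Gamma)\le u_i(\Delta)$.
\item If $\Delta\subseteq\Gamma$ and $A+i\in\Gamma$ for every $A\in\Gamma\setminus\Delta$, then $u_i(\Delta)\le u_i(\Gamma)$.
\end{enumerate}
\end{alemma}

Note that the second hypothesis of (U3) is automatic when $\Delta\subseteq\Gamma$.

\begin{proof}
(U1) We have $\Delta\preceq_i\{\emptyset\}$, and in the complex $\{\emptyset\}$ the score is $1$ by {\sc (con)}.

(U2) Every maximal set is a generator. Take complements and apply {\sc (con)}.

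(U3) We show that $\Delta\preceq_i\Gamma$. Condition (a) is given. For (b), take a sequence after which $i$ is decisive in $\Delta$, and let $B$ be its shortest initial segment with $B+i\notin\Delta$. Either $B=\emptyset$, or $B=A+k\in\Delta$ with $A+i\in\Delta$. In both cases $B\in\Gamma$ and $B+i\notin\Gamma$.

(U4) We show that $\Gamma\preceq_i\Delta$. Condition (a) holds because $\Delta\subseteq\Gamma$. If $A\in\Gamma$ and $A+i\notin\Gamma$, then $A\in\Delta$ by hypothesis, and $A+i\notin\Delta$. This gives (b).
\end{proof}

\begin{alemma}\label{lem:two}
Let $C,X,Y$ be disjoint, with $X,Y$ nonempty. Then for every $i\in X$,
\[
u_i\big(\langle C\cup X,\,C\cup Y\rangle\big)=\frac{|X|}{|X|+|Y|}.
\]
\end{alemma}

\begin{proof}
For a partition $\mathcal P$ of $X\cup Y$, let $\Delta_{\mathcal P}$ have generators $C\cup P$, for $P\in\mathcal P$. Let $j$ lie in the block $P$. The sets containing $j$ are the subsets of $C\cup P$ that contain $j$. For $A\subseteq C\cup P$ and $k\notin C\cup P$, we have $A+k\in\Delta_{\mathcal P}$ exactly when $A\subseteq C$ and $k\in X\cup Y$. By (U3) in both directions, $u_j(\Delta_{\mathcal P})$ does not depend on how the players outside $P$ are partitioned.

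For the partition into singletons, symmetry and (U2) give $u_j=1/(|X|+|Y|)$. So the members of $Y$ have this same value when $\mathcal P$ consists of $X$ and the singletons of $Y$. In that complex every generator contains exactly one member of $Y+i$, so (U2) gives $u_i=1-|Y|/(|X|+|Y|)$. Merging the singletons into the block $Y$ does not change $u_i$.
\end{proof}

\paragraph{The probes.}
Fix a finite set $V$, put $c=2^{|V|}+1$, and let $m>c$. For $E\subseteq V$ let $E^*=E\times\{1,\dots,m\}$ be its set of delegates, and let $p:V^*\to V$ be the projection. For a complex $\Delta$ on $V$, let $\Delta^*=\{A\subseteq V^*:p(A)\in\Delta\}$ be its replica. For every $B\subseteq V$, whether or not $B\in\Delta$, introduce a new player $t_B$, called a {\em probe}.

Let $\R$ be a family of maximal sets of $\Delta$. Call $B\subseteq V$, and its probe, {\em active} if $B\in\R$ or if $B$ is a non-maximal set of $\Delta$. Otherwise call them {\em spare}. Let $\Gamma(\Delta,\R)$ be the complex with one generator $Z_E$ for each $E\in\Delta$, namely
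\[
Z_E=\begin{cases}
E^*+t_E&\text{if }E\in\R,\\
E^*&\text{if $E$ is maximal and }E\notin\R,\\
(E^*+t_E)\cup\{t_B: B\text{ is spare and }E\subseteq B\}&\text{if $E$ is not maximal.}
\end{cases}
\]
Each active probe $t_E$ lies in $Z_E$ and in no other generator. The next lemma shows that the probes of non-maximal sets are negligible. It is stated so as to cover two variants of the construction that we need later.

\begin{alemma}\label{lem:small}
Let $E\in\Delta$ be non-maximal, and let $\Gamma\supseteq\Delta^*$ be a complex in which $t_E$ lies in exactly one generator $Z$. If $|Z\setminus E^*|\le c$, then $0\le u_{t_E}(\Gamma)\le c/m$.
\end{alemma}

\begin{proof}
Choose $v\notin E$ with $E+v\in\Delta$. Put $C=Z\cap E^*$, $X=Z\setminus E^*$, and $Y=\{v\}^*\setminus Z$. These sets are disjoint, $t_E\in X$, and $\{v\}^*\subseteq X\cup Y$. Hence $|X|+|Y|\ge m$ and $Y\ne\emptyset$. Since $C\cup Y\subseteq(E+v)^*$, the complex $\langle C\cup X,C\cup Y\rangle$ is contained in $\Gamma$, and it has the same sets containing $t_E$. By (U3) and Lemma~\ref{lem:two}, $u_{t_E}(\Gamma)\le|X|/(|X|+|Y|)\le c/m$. The lower bound is (U1).
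\end{proof}

For a maximal set $F$ of $\Delta$, let
\[
\Delta_F=\{E\in\Delta:|E\setminus F|\le1\}.
\]
This is a complex on $V$ in which $F$ is still maximal. The spare probes were included to make the next lemma hold exactly.

\begin{alemma}\label{lem:local}
For $F\in\R$, the number $\nu_m(\Delta,F)=u_{t_F}(\Gamma(\Delta,\R))$ does not depend on $\R$. Moreover, $\nu_m(\Delta,F)=\nu_m(\Delta_F,F)$.
\end{alemma}

\begin{proof}
Write $\Gamma=\Gamma(\Delta,\R)$. Its sets containing $t_F$ are the sets $A+t_F$ with $A\subseteq F^*$. Fix such an $A$. For a delegate $k$,
\begin{equation}\label{eq:view1}
A+k\in\Gamma\iff p(A)+p(k)\in\Delta\iff p(A)+p(k)\in\Delta_F .
\end{equation}
For a probe $t_B$ with $B\ne F$, we claim that
\begin{equation}\label{eq:view2}
A+t_B\in\Gamma\iff p(A)\subseteq B\ \text{ and }\ p(A)\ne F .
\end{equation}
If $B$ is active, the left side says that $p(A)\subseteq B$. This already implies $p(A)\neq F$, because $F$ is maximal, $B\in\Delta$, and $B\neq F$. If $B$ is spare, the left side says that $p(A)\subseteq E\subseteq B$ for some non-maximal $E\in\Delta$. This holds exactly when $p(A)\subseteq B$ and $p(A)$ is itself non-maximal, that is, $p(A)\ne F$.

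The right sides of \eqref{eq:view1} and \eqref{eq:view2} depend on $(\Delta,\R)$ only through $\Delta_F$, and $(\Delta_F)_F=\Delta_F$. Both assertions follow by applying (U3) in each direction.
\end{proof}

Let $\mu(\Delta,F)$ be the probability that the greedy procedure on $\Delta$, in uniformly random order, ends at $F$.

\begin{alemma}\label{lem:limit}
For every complex $\Delta$ on $V$ and every maximal $F\in\Delta$, we have $\nu_m(\Delta,F)\to\mu(\Delta,F)$ as $m\to\infty$.
\end{alemma}

\begin{proof}
Let $\R$ consist of all maximal sets of $\Delta$. Each generator of $\Gamma(\Delta,\R)$ then contains exactly one active probe. By (U2) and Lemma~\ref{lem:small},
\begin{equation}\label{eq:sum}
\sum_{F\in\R}\nu_m(\Delta,F)\ \longrightarrow\ 1=\sum_{F\in\R}\mu(\Delta,F).
\end{equation}
The greedy procedure ends at $F$ exactly when, for each $v\notin F$, the set consisting of $v$ and the members of $F$ that precede $v$ is not in $\Delta$. Hence $\mu(\Delta,F)=\mu(\Delta_F,F)$.

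We use induction on $|\Delta|$, with $V$ fixed. Call a maximal set $F$ {\em central} if $\Delta_F=\Delta$. If $F$ is not central, then Lemma~\ref{lem:local} and the induction hypothesis give
\[
\nu_m(\Delta,F)=\nu_m(\Delta_F,F)\ \longrightarrow\ \mu(\Delta_F,F)=\mu(\Delta,F).
\]
By \eqref{eq:sum}, the sum of $\nu_m(\Delta,F)-\mu(\Delta,F)$ over the central sets therefore tends to $0$. It suffices to show that all terms of this sum are equal. (This also covers the base case $\Delta=\{\emptyset\}$, whose only maximal set is central.)

Let $F\ne F'$ be central. By maximality and centrality, each has exactly one member outside the other, say $F=C+j$ and $F'=C+k$. Suppose $E\in\Delta$ contains $j$ but not $k$. Since $|E\setminus F'|\le1$, we have $E-j\subseteq C$. So $(E-j)+k\subseteq F'$ lies in $\Delta$. The same holds with $j$ and $k$ interchanged. Thus the transposition $\tau$ of $j$ and $k$ preserves $\Delta$ and maps $F$ to $F'$, which gives $\mu(\Delta,F)=\mu(\Delta,F')$. The renaming $(v,l)\mapsto(\tau v,l)$, $t_B\mapsto t_{\tau B}$ preserves $\Gamma(\Delta,\R)$, which gives $\nu_m(\Delta,F)=\nu_m(\Delta,F')$.
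\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$RM$ satisfies the postulates by Theorems~\ref{thm:rep}, \ref{thm:con}, and~\ref{thm:ind}. For the converse, take a situation with player set $V$ and complex $\Delta$, and a player $i\in V$. Let $d=(i,1)$ be one of its delegates. By {\sc (rep)},
\[
u_i(\Delta)=u_d(\Delta^*)\qquad\text{for every }m.
\]
Below, $F$ ranges over the maximal sets of $\Delta$ and $E$ over the non-maximal sets. There are fewer than $c$ sets $E$.

\medskip\noindent{\em Lower bound.}
Let $\R=\{F:i\notin F\}$. Obtain $\Gamma^-$ from $\Gamma(\Delta,\R)$ by replacing every generator $Z_E$ with $Z_E-d$, leaving the generators $Z_F$ unchanged. Then $\Gamma^-\supseteq\Delta^*$. The generators containing $d$ are the sets $F^*$ with $i\in F$, so $\Gamma^-$ and $\Delta^*$ have the same sets containing $d$. By (U3), $u_d(\Delta^*)\ge u_d(\Gamma^-)$.

Let $F\in\R$ and $A\subseteq F^*$, so that $d\notin A$. The modification does not affect whether $A+k$ belongs to the complex when $k\ne d$. Nor does it when $k=d$, since in both complexes the sets consisting only of delegates are those of $\Delta^*$. The sets containing $t_F$ are also unchanged. By (U3) in both directions, $u_{t_F}(\Gamma^-)=\nu_m(\Delta,F)$.

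Every generator of $\Gamma^-$ contains exactly one player from the group consisting of $d$ and the active probes. By (U2) and Lemma~\ref{lem:small},
\begin{equation}\label{eq:lower}
u_i(\Delta)\ \ge\ u_d(\Gamma^-)\ =\ 1-\sum_{F\not\ni i}u_{t_F}(\Gamma^-)-\sum_Eu_{t_E}(\Gamma^-)\ \ge\ 1-\sum_{F\not\ni i}\nu_m(\Delta,F)-\frac{c^2}{m}.
\end{equation}

\medskip\noindent{\em Upper bound.}
Now let $\R=\{F:i\in F\}$. Obtain $\Gamma^+$ from $\Gamma(\Delta,\R)$ by replacing every generator $Z_E$ with $Z_E+d$, again leaving the generators $Z_F$ unchanged. Then $\Gamma^+\supseteq\Delta^*$. The only generators that omit $d$ are the sets $F^*$ with $i\notin F$, and these lie in $\Delta^*$. So every set of $\Gamma^+\setminus\Delta^*$ lies in a generator containing $d$. By (U4), $u_d(\Delta^*)\le u_d(\Gamma^+)$.

For $F\in\R$, the complex $\Gamma^+$ contains $\Gamma(\Delta,\R)$ and has the same sets containing $t_F$. By (U3), $u_{t_F}(\Gamma^+)\le\nu_m(\Delta,F)$.

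Every generator of $\Gamma^+$ contains either $d$ and exactly one active probe, or neither $d$ nor any active probe. By (U2) and Lemma~\ref{lem:small},
\begin{equation}\label{eq:upper}
u_i(\Delta)\ \le\ u_d(\Gamma^+)\ =\ \sum_{F\ni i}u_{t_F}(\Gamma^+)+\sum_Eu_{t_E}(\Gamma^+)\ \le\ \sum_{F\ni i}\nu_m(\Delta,F)+\frac{c^2}{m}.
\end{equation}

Let $m\to\infty$ in \eqref{eq:lower} and \eqref{eq:upper}. By Lemma~\ref{lem:limit}, both bounds tend to $\sum_{F\ni i}\mu(\Delta,F)$, the probability that the greedy procedure accepts $i$. By Lemma~\ref{lem:greedy}, $\beta_i=\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
We give three iso-invariant measures, each different from $RM$ and each satisfying two of the postulates. By Theorem~\ref{thm:main}, each violates the third.

\medskip\noindent{\em Without conservation.}
The Penrose-Banzhaf score is $1$ if $\{i\}\notin\Delta$ and $0$ otherwise. It satisfies {\sc (rep)} by \eqref{eq:replica}, and {\sc (ind)} by condition (b) with $r=0$.

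\medskip\noindent{\em Without indispensability.}
In the spirit of the index of \citet{Fel16}, let $\beta_i$ be the fraction of the sufficient sets of minimum size that contain $i$. Averaging over these sets gives {\sc (con)}. The minimal sufficient sets of a replica are the preimages of the original ones, which gives {\sc (rep)}. A dummy lies in no minimal sufficient set, adding a dummy changes none of these sets, and decisive players score $1$. So the dummy postulates hold. Next,
\[
\beta_i=\lim_{\lambda\downarrow0}\ \frac{\sum_{T\ni i}\lambda^{|T|}}{\sum_{T\ni i}\lambda^{|T|}+\sum_{T\not\ni i}\lambda^{|T|}},
\]
where $T$ ranges over the sufficient sets. Suppose $\hat\G$ favours $i$. Where $i$ is successful under $\G$, \eqref{eq:favour} shows that sufficient sets containing $i$ can only be gained and those omitting $i$ can only be lost. So the score does not fall. Elsewhere the old score is $0$, and on $\mathcal C$ the new score is $1$. Hence a priori power does not fall, and it rises if $\mathcal C\ne\emptyset$. The dominance, donation, bloc, and quarrel postulates follow as in Corollary~\ref{cor:six}.

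In the unanimous {\sc yes}-division of $\{2;2,1,1\}$, player 1 scores $1$ rather than $\frac23$. In every other division, player 1 lies in all minimal sufficient sets or in none, so the two measures agree. Its a priori power thus exceeds $RM'_1$ by $\frac1{24}$.

\medskip\noindent{\em Without replication.}
Let $V_0=\{i,1,2,3,4,5\}$ be a set of six players. Let $\Delta^0$ be generated by $\{1,2,3,4,5\}$, by $\{i,1,2,3\}$, and by all sets $\{i,x,y\}$ with $1\le x<y\le5$. Call a player {\em special} in $\Delta$ if, after some renaming that names it $i$, we have $\Delta\preceq_i\Delta^0\preceq_i\Delta$. Let $\beta$ equal $\alpha+\frac1{720}$ for special players and $\alpha$ for all others.

To verify {\sc (con)}, suppose $\Delta\preceq_i\Delta^0\preceq_i\Delta$. By (a), the two complexes have the same sets containing $i$. No $k\notin V_0$ has $\{k\}\in\Delta$, since otherwise $i$ would be decisive after $\{k\}$ in $\Delta$, contrary to (b). Also by (b), $i$ is decisive after some set in $\Delta$, so some maximal set of $\Delta$ omits $i$. Now let weights $w_k$ have the same sum $q$ over every maximal set of $\Delta$. The sets $\{i,4,5\}$, $\{i,x,4\}$, $\{i,x,5\}$, for $x\le3$, are maximal, so $w_1=\dots=w_5$. The set $\{i,1,2,3\}$ is also maximal, so this common weight is $0$ and $w_i=q$. A maximal set omitting $i$ gives $q=0$. Thus $w_i=0$. Taking complements, we see that a special player never belongs to $X\cup Y$ in an instance of {\sc (con)}. So $\beta$ inherits {\sc (con)} from $\alpha$.

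To verify {\sc (ind)}, it suffices by transitivity and Theorem~\ref{thm:ind} to consider $\Delta^0\preceq_i\hat\Delta$ with $i$ not special in $\hat\Delta$, and to show that the $RM$ scores differ by at least $\frac1{720}$. By the proof of Theorem~\ref{thm:ind}, the difference is the probability that a common random order accepts $i$ in $\Delta^0$ and rejects it in $\hat\Delta$.

Suppose first that there are $r\ge1$ players $k\notin V_0$ with $\{k\}\in\hat\Delta$. By (a), the event occurs if one of them precedes all of $V_0$ and $i$ comes first within $V_0$. This has probability $\frac{r}{r+6}\cdot\frac16\ge\frac1{42}$.

Otherwise $\hat\Delta\subseteq\Delta^0$, by (a). The two complexes cannot have the same sets containing $i$, for then $\hat\Delta\preceq_i\Delta^0$ and $i$ would be special. Choose a minimal $A\subseteq\{1,\dots,5\}$ with $A+i\in\Delta^0\setminus\hat\Delta$. List $1,\dots,5$ beginning with the members of $A$. In $\Delta^0$, player $i$ is decisive after the whole list, so in $\hat\Delta$ it is decisive after some initial segment. By minimality this segment contains $A$, whence $A\in\hat\Delta$. The event therefore occurs whenever the order of $V_0$ begins with $A$ followed by $i$. This has probability at least $1/6!=\frac1{720}$.
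\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The proofs of Theorems~\ref{thm:rep}, \ref{thm:con}, and~\ref{thm:ind} use only the complexes of the situations involved. So the rejection probabilities satisfy the three postulates on general voting games, and by Lemma~\ref{lem:greedy} they extend $RM$. Conversely, take any measure satisfying the postulates. By Theorem~\ref{thm:main}, it equals $RM$ on simple voting games. Every situation has the same complex as some situation of a simple voting game whose player set includes its own. By {\sc (ind)}, each of its players has the same score in both.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abizadeh(2022)]{Abi22}
A.~Abizadeh. A recursive measure of voting power with partial decisiveness or efficacy. {\em Journal of Politics}, 84, 2022.

\bibitem[Abizadeh and Vetta(2021)]{AbiV21}
A.~Abizadeh and A.~Vetta. A recursive measure of voting power that satisfies reasonable postulates. arXiv:2105.03006, 2021.

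\bibitem[Abizadeh and Vetta(2022a)]{AbiV22a}
A.~Abizadeh and A.~Vetta. The quarrelling paradox revisited: A general framework for a class of quarrels and sabotage. arXiv:2205.08353, 2022.

\bibitem[Abizadeh and Vetta(2022b)]{AbiV22b}
A.~Abizadeh and A.~Vetta. The blocker postulates for measures of voting power. arXiv:2205.08368, 2022.

\bibitem[Abizadeh and Vetta(2024)]{AbiV24}
A.~Abizadeh and A.~Vetta. A recursive measure of voting power that satisfies reasonable postulates. {\em Games and Economic Behavior}, 148:535--565, 2024.

\bibitem[Aziz et~al.(2017)]{ABM17}
H.~Aziz, A.~Bogomolnaia, and H.~Moulin. Fair mixing: the case of dichotomous preferences. arXiv:1712.02542, 2017.

\bibitem[Basteck(2025)]{Bas25}
C.~Basteck. An axiomatization of the random priority rule. arXiv:2506.17997, 2025.

\bibitem[Bogomolnaia et~al.(2005)]{BMS05}
A.~Bogomolnaia, H.~Moulin, and R.~Stong. Collective choice under dichotomous preferences. {\em Journal of Economic Theory}, 122:165--184, 2005.

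\bibitem[Braham and van Hees(2009)]{BraH09}
M.~Braham and M.~van Hees. Degrees of causation. {\em Erkenntnis}, 71:323--344, 2009.

\bibitem[Dubey(1975)]{Dub75}
P.~Dubey. On the uniqueness of the Shapley value. {\em International Journal of Game Theory}, 4:131--139, 1975.

\bibitem[Dubey and Shapley(1979)]{DubS79}
P.~Dubey and L.~S. Shapley. Mathematical properties of the Banzhaf power index. {\em Mathematics of Operations Research}, 4:99--131, 1979.

\bibitem[Felsenthal(2016)]{Fel16}
D.~S. Felsenthal. A well-behaved index of a priori P-power for simple $n$-person games. {\em Homo Oeconomicus}, 33:367--381, 2016.

\bibitem[Felsenthal and Machover(1998)]{FelM98}
D.~S. Felsenthal and M.~Machover. {\em The Measurement of Voting Power}. Edward Elgar, 1998.

\bibitem[Smith(1973)]{Smi73}
J.~H. Smith. Aggregation of preferences with variable electorate. {\em Econometrica}, 41:1027--1041, 1973.

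\bibitem[Wright(1985)]{Wri85}
R.~W. Wright. Causation in tort law. {\em California Law Review}, 73:1735--1828, 1985.

\bibitem[Young(1985)]{You85}
H.~P. Young. Monotonic solutions of cooperative games. {\em International Journal of Game Theory}, 14:65--72, 1985.

\end{thebibliography}

\end{document}
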